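\documentclass[english,a4paper,longbibliography]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Single shots of a Bose gas: what Wigner trajectories can generate and a fixed number of orbitals cannot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In a comment \cite{DB} on the simulations of Sakmann and Kasevich \cite{SK}, Drummond and Brand argue that the accuracy of the multiconfigurational (MCTDHB) wave functions used there is unknown. They also hold that truncated Wigner (tW) trajectories can stand for single shots of quadratures, or of atom numbers in highly occupied volumes. The reply \cite{Reply} maintains that such a reading of the trajectories `is not reconcilable with quantum mechanics.' Neither side bounds the error in the distribution of a complete shot. Here we prove such bounds for a weakly interacting gas. No state with a bounded number of orbitals reproduces the shots of a uniform interacting gas at large atom number. One tW trajectory, in contrast, can be converted into the positions of \emph{all} atoms, with an error that vanishes as a power of the atom number at any imaging resolution.

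We consider bosons on the unit torus in $d$ dimensions, with
\begin{equation}
\hat H=\int\hat\psi^\dagger(-\Delta+V)\hat\psi\,dx+\frac1{2N}\iint w(x-y)\,\hat\psi^\dagger(x)\hat\psi^\dagger(y)\hat\psi(y)\hat\psi(x)\,dx\,dy .
\end{equation}
The potentials are smooth and real, and $w$ is even, with Fourier coefficients $w_k$ of either sign. The state $\Psi_t$, $t\ge0$, evolves from the coherent state $|\sqrt N\varphi_0\rangle$ with smooth $\varphi_0$, so the mean atom number is $N$ if $\|\varphi_0\|=1$. Fixed atom numbers and mixed states are treated below. We write $\varphi$ for the solution of the Hartree equation $i\dot\varphi=(-\Delta+V+w*|\varphi|^2)\varphi$ starting from $\varphi_0$. Constants $C$ may depend on $d,V,w$, finitely many Sobolev norms of $\varphi_0$ and other fixed parameters, but not on $N$ or $t$. The letter $B$ denotes any quantity bounded by $Ce^{Ct}$.

A shot consists of the atom number $n$ and the positions $x_1,\dots,x_n$. Its exact law $\mathbb P_t$ is given by the Born rule. We measure errors by the total variation distance $\TV$, the largest discrepancy in the probability of any event. For two pure states it is at most their distance in norm. For nondegenerate Gaussian laws we use Theorem 1.1 of Ref.~\cite{DMR}:
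\begin{equation}\label{gauss}
\tfrac1{100}\min\{1,\varrho\}\le\TV\big(\mathcal N(m,\Sigma),\mathcal N(m,\Sigma')\big)\le\tfrac32\varrho,\qquad
\varrho=\|\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}-I\|_F ,
\end{equation}
where $\|\cdot\|_F$ is the Frobenius norm. Shifting the mean by $m'$ costs at most $|\Sigma^{-1/2}m'|/2$.

The MCTDHB method \cite{Alon} confines the atoms to $M$ optimized orbitals. Expansions of this type converge at fixed particle number under conditions on approximability and on the smallest retained occupations \cite{CL}. At large $N$, variances detect correlations that densities miss \cite{KA}, and the centre-of-mass variance has exposed unconverged simulations \cite{Cosme}. The following obstruction holds for every choice of orbitals and coefficients. It arises because $M$ orbitals leave the density fluctuations at the shot-noise level on a subspace of codimension at most $M^2$.

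\medskip\noindent\textbf{Theorem 1.} \emph{Let $f=(f_1,\dots,f_L)$ be bounded real functions, and define for each shot
\[
X=N^{-1/2}\sum_i f(x_i),\qquad Y=N^{-1}\sum_i f(x_i)f(x_i)^T .
\]
Suppose that, under a sequence of laws $\mathbb P^N$, $n/N\to1$ and $Y\to I$ in probability, while $X$ converges in law to $\mathcal N(0,\Gamma)$ with $\Gamma>0$. Let $s_1\ge s_2\ge\dots$ be the singular values of $\Gamma-I$. Let $\mathbb M^N$ be the single-shot law of any state, pure or mixed and with any number distribution, that occupies only $M$ orbitals. The orbitals may depend on $N$. Then
\begin{equation}\label{lower}
\liminf_{N\to\infty}\TV(\mathbb P^N,\mathbb M^N)\ge\frac1{100}\min\Big\{1,\Big(\sum_{j>2M^2}s_j^2\Big)^{1/2}\Big\}.
\end{equation}}

\noindent\emph{Proof.} We may assume $L>2M^2$, and pass to a subsequence that attains the lower limit. Let $P_M$ project onto the orbitals. For real $g$, the equation $P_MgP_M=0$ imposes at most $M^2$ real linear conditions. Hence there is a matrix $O_N$ with $L-M^2$ orthonormal rows such that every component of $O_Nf$ satisfies it. Along a further subsequence $O_N\to O$. We replace $f$ by $O_Nf$. The hypotheses persist, with $\Gamma$ replaced by $\Gamma'=O\Gamma O^T$.

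For a real vector $p$ and a real symmetric matrix $T$, put
\[
F_1=e^{ip\cdot f/\sqrt N+if\cdot Tf/N},\qquad F_2=e^{-(p\cdot f)^2/2N+if\cdot Tf/N}.
\]
Both have modulus at most one, and $F_1-F_2=ip\cdot f/\sqrt N+O(N^{-3/2})$ uniformly in $x$. Therefore $\|P_M(F_1-F_2)P_M\|=O(N^{-3/2})$. In the $n$-atom sector of the $M$-orbital state, the mean of $\prod_iF(x_i)$ is the expectation of $(P_MFP_M)^{\otimes n}$. Exchanging one factor at a time gives, under $\mathbb M^N$,
\begin{equation}\label{rigid}
\E\big[1_{n\le2N}\,e^{ip\cdot X+i\tr TY}\big]=\E\big[1_{n\le2N}\,e^{-p\cdot Yp/2+i\tr TY}\big]+O(N^{-1/2}).
\end{equation}
On the event $n\le2N$ the matrix $Y$ is bounded, so along a subsequence its restricted law converges to a measure $\mu$ of mass at most one. By Eq.~\eqref{rigid} and L\'evy's continuity theorem, the restricted law of $(X,Y)$ converges to $\mu(dY)\,\mathcal N(0,Y)(dX)$. Under $\mathbb P^N$ the limit is $\delta_I(dY)\,\mathcal N(0,\Gamma')(dX)$.

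Now test both laws with $1_{n\le2N}\,g_1(X)g_2(Y)$, where $g_1,g_2$ are continuous with values in $[0,1]$, and let $g_2$ decrease to the indicator of $\{I\}$. Since $\mu(\{I\})\le1$, the lower limit in Eq.~\eqref{lower} is at least $\int g_1\,d\mathcal N(0,\Gamma')-\int g_1\,d\mathcal N(0,I)$. The supremum over $g_1$ is the distance between these two Gaussians. Finally, $O^T(\Gamma'-I)O$ differs from $\Gamma-I$ by a matrix of rank at most $2M^2$. The Eckart--Young theorem gives $\|\Gamma'-I\|_F^2\ge\sum_{j>2M^2}s_j^2$, and Eq.~\eqref{gauss} completes the proof. \hfill$\square$
\medskip

To apply this, and to treat the tW method later, we need a description of $\Psi_t$. Let $P$ project onto the $\nu$ plane waves with $|k|\le K=N^\epsilon$, where $0<\epsilon<1/d$ is fixed. Let $\eta$ be vacuum noise in these modes, with independent circular Gaussian amplitudes of mean square $1/2$. The projected Hartree equation and its linearization are
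\begin{align}
i\dot\chi&=P(-\Delta+U)\chi,\qquad U=V+w*|\chi|^2, &\chi(0)&=P\varphi_0,\\
i\dot u&=P\big[(-\Delta+U)u+\chi\,w*(\bar\chi u+\chi\bar u)\big], &u(0)&=\eta .\label{lin}
\end{align}
We put $\beta=\sqrt N\chi$ and write $\hat D(\beta)$ for the displacement operator. The next lemma combines Hepp's method \cite{Hepp,RS} with the representation of squeezed states as superpositions of coherent states on a line \cite{JV}. We prove it because uniformity in the cutoff is essential.

\medskip\noindent\textbf{Lemma.} \emph{There is a pure Gaussian state $\xi$, which is the vacuum above the cutoff and has the law of $u(t)$ as its Wigner function below it, such that
\begin{equation}\label{rep}
\|\Psi_t-\hat D(\beta)\xi\|\le BN^{-1/2},\qquad \xi=W\,\E|z\rangle,\qquad |W|\le B .
\end{equation}
Here $z$ is a Gaussian random function in the range of $P$, with $\E\|z\|_{H^s}^p\le B$ for each fixed $s$ and $p$. Moreover $\|\chi\|_{H^s}\le B$ and $\|\chi-\varphi\|\le B/N$, and the real-linear map $\mathcal L:\eta\mapsto u(t)$ has singular values in $[1/B,B]$.}

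\medskip\noindent\emph{Proof.} Since $\|\chi\|$ is conserved, all derivatives of $U$ are bounded uniformly in time. By Gronwall's inequality, the unitary propagator $\mathcal U$ of $P(-\Delta+U)P$ has norm at most $B$ on each $H^s$. Thus $\|\chi\|_{H^s}\le B$ and $\|(1-P)U\chi\|\le BK^{-s}$. A second use of Gronwall's inequality gives $\|\chi-\varphi\|\le BK^{-s}$, and we take $s\ge1/\epsilon$.

Let $\xi$ evolve from the vacuum under the quadratic Hamiltonian whose Heisenberg equation is Eq.~\eqref{lin}. Its Wigner function is then the law of $u(t)$. By the Bloch--Messiah decomposition \cite{BM}, $\mathcal L$ has singular values $e^{\pm r_j}$ with $r_j\ge0$, and up to a phase
\[
\xi=\prod_j(\cosh r_j)^{-1/2}\exp\big[\tfrac12\tanh r_j\,\hat a^\dagger(v_j)^2\big]|0\rangle
\]
for orthonormal modes $v_j$. Gaussian integration shows that this equals $e^{\sum_jr_j/2}\,\E|z\rangle$, where
\[
z=\sum_j(e^{r_j}\sinh r_j)^{1/2}g_jv_j
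\]
and the $g_j$ are independent real standard Gaussians.

The last term of Eq.~\eqref{lin} defines a real-linear map with trace norm at most $C\sum_k|w_k|$, and with norm at most $B$ from $L^2$ to $H^s$. The rest of the generator is skew-adjoint. The trace norm therefore bounds the growth rate of the $\nu$th exterior power of $\mathcal L$, whose norm is $e^{\sum_jr_j}$. Hence $\sum_jr_j\le Ct$, which bounds $W$ and the singular values.

By Duhamel's formula, $\mathcal L-\mathcal U$ maps $L^2$ to $H^s$ with norm at most $B$. So does its antilinear part, which is the antilinear part of $\mathcal L$. With $\Lambda=(1-\Delta)^{1/2}$ and $\mathcal T=\sum_j\sinh r_j|v_j\rangle\langle v_j|$, this says that $\|\Lambda^s\mathcal T\|\le B$ for every $s$. Consequently
\[
\E\|z\|_{H^s}^2\le B\tr(\Lambda^{2s}\mathcal T)\le B\tr(\Lambda^{-d-1})\,\|\Lambda^{2s+d+1}\mathcal T\|\le B ,
\]
and the higher moments follow because $z$ is Gaussian.

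It remains to insert $\hat D(\beta)\xi$ into the Schr\"odinger equation, absorbing real constants into the phase of $\xi$. Three kinds of terms are left acting on $\xi$. The linear term has coefficient $\sqrt N(1-P)U\chi$. The quadratic terms create atoms above the cutoff, with kernels $(1-P)(U+k_1)P$ and $(1-P\otimes P)k_2$, where $k_1=\chi(x)w(x-y)\bar\chi(y)$ and $k_2=\chi(x)w(x-y)\chi(y)$. The cubic and quartic terms have kernels $N^{-1/2}w(x-y)\chi(x)$ and $w(x-y)/2N$.

All these terms are normally ordered. On $|z\rangle$, each $\hat\psi(x)$ becomes $z(x)$, and the remaining creation operators, at most two, cost a factor $C(1+\|z\|)^2$. Smoothness supplies a factor $K^{-s}$ for the linear and quadratic terms. The residual on $|z\rangle$ thus has norm at most
\[
B(\sqrt NK^{-s}+N^{-1/2})(1+\|z\|_{H^s})^4 .
\]
Averaging over $z$, integrating in time, and adding the initial error $\sqrt N\|(1-P)\varphi_0\|$ proves Eq.~\eqref{rep}. \hfill$\square$
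\medskip

For the uniform gas, $V=0$ and $\varphi_0=1$, Eq.~\eqref{lin} can be solved mode by mode. For a real trigonometric polynomial $f$ below the cutoff, the variable $2\re\langle f\chi,u\rangle$ has variance $\sum_kS_k|f_k|^2$. Here $f_k$ are the Fourier coefficients and $S_k$ is the Bogoliubov structure factor,
\begin{equation}
S_k=1-2k^2w_k\frac{\sin^2E_kt}{E_k^2}>0,\qquad E_k^2=k^2(k^2+2w_k).
\end{equation}

\noindent\textbf{Corollary.} \emph{For the uniform gas at fixed $t$, the bound \eqref{lower} holds with the $s_j$ equal to the numbers $|S_k-1|$, $k\ne0$, in decreasing order. The same is true if the initial state is $\varphi_0^{\otimes N}$, with exactly $N$ atoms.}

\medskip\noindent\emph{Proof.} We need a central limit theorem of the type proved in Ref.~\cite{BKS}, which here follows from the Lemma. Let $\hat X_f=N^{-1/2}\int f(\hat\psi^\dagger\hat\psi-N)$. Conjugation by $\hat D(\beta)$ turns it into the quadrature $\int f(\bar\chi\hat\psi+\chi\hat\psi^\dagger)$ plus $N^{-1/2}\int f\hat\psi^\dagger\hat\psi$. By Duhamel's formula, the second term changes the action of the exponential on $|z\rangle$ by $O(N^{-1/2})(1+\|z\|)^2$. Hence $\langle e^{i\hat X_f}\rangle\to\exp(-\frac12\sum_kS_k|f_k|^2)$.

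The projector onto $N$ atoms is $(2\pi\sqrt N)^{-1}\int_{|\tau|\le\pi\sqrt N}e^{i\tau\hat X_1}d\tau$, and its expectation is asymptotic to $(2\pi N)^{-1/2}$. The norm error in Eq.~\eqref{rep} thus becomes $O(N^{-1/4})$ after projection and normalization. Between $|\beta+z\rangle$ and $|\beta+z'\rangle$, the matrix element of $e^{i\hat X_{f+\tau}}$ has modulus at most
\[
\exp\big[-\tfrac12\big(2|\tau|/\pi-\|f\|_\infty-\|z\|-\|z'\|\big)_+^2\big].
\]
Its average over $z,z'$ is $O((1+\tau^2)^{-1})$. Dominated convergence in $\tau$, with $S_0=1$, gives the same Gaussian limit with the term $k=0$ removed.

In both cases, apply Theorem 1 to finitely many of the functions $\sqrt2\cos k\cdot x$ and $\sqrt2\sin k\cdot x$. The limit just proved, applied to their products and to the constant function, gives $Y\to I$ and $n/N\to1$. Then let the number of functions grow. \hfill$\square$
\medskip

If infinitely many $w_k$ are nonzero, as for a periodized Gaussian, this lower bound is positive for every $M$ at all but countably many times. A vanishing error then requires $M\to\infty$, and the $\binom{N+M-1}{M-1}$ coefficients of the MCTDHB expansion outgrow every power of $N$.

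We turn to the tW method \cite{Steel,Sinatra}. Its trajectories obey
\begin{equation}\label{tw}
i\dot\psi=P\big(-\Delta+V+N^{-1}w*|\psi|^2\big)\psi-N^{-1}R\psi,\qquad\psi(0)=\sqrt NP\varphi_0+\eta .
\end{equation}
The symmetric-ordering correction is $R=\frac12P(\nu w_0+R')P$, where $R'$ has kernel $w(x-y)P(x,y)$. We use only that $R$ is Hermitian with $\|R\|\le C\nu$, so it may also be omitted.

The closest earlier test of single trajectories is that of Lewis-Swan, Olsen and Kheruntsyan \cite{LOK,Olsen}. They compared binned values of a mode's squared amplitude with its number distribution, and found agreement for broad, smooth Wigner functions. A random-field description of counting statistics has also been derived in thermal equilibrium \cite{DNR}. Our aim is the joint law of all positions in the dynamical problem. The idea of taking square roots of cell counts and scattering points within cells comes from the statistical equivalence of point processes and white noise \cite{Nussbaum,Carter,BCLZ}. That theory concerns independent points, whereas here the atoms are entangled and the field is partly squeezed.

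Drawing a Poisson process with intensity $|\psi|^2$ would add shot noise to the vacuum noise already present in $\psi$. We add only the noise that is missing. Divide the torus into $J=h^{-d}$ cubic cells $c$ of side $h$, with indicator functions $1_c$, and put
\[
\psi_c=1_c\psi/\|1_c\psi\|,\qquad G_{cc'}(\psi)=\re\langle\psi_c,P\psi_{c'}\rangle .
\]
Then $0\le G\le I$. Draw a real Gaussian vector $\zeta$ and form counts by the rule
\begin{equation}\label{readout}
\zeta\sim\mathcal N\big(0,\tfrac14[I-(1-h)G(\psi)]\big),\qquad n_c=\big\lfloor(\|1_c\psi\|+\zeta_c)^2\big\rfloor .
\end{equation}
Finally place $n_c$ atoms in each cell, independently with density $|\psi_c|^2$. This readout uses one trajectory at one time, and requires no knowledge of the Hamiltonian or the initial state. Let $\mathbb Q_t$ be the law of the resulting shot.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $0<\alpha\le2$, $b=\alpha+d+2d/\alpha$, $0<\gamma<\alpha/(2b)$ and $1/h=\lfloor N^{1/b}\rfloor$. Let $\epsilon>0$ be small enough, depending only on $d,\alpha,\gamma$. Then for each $A$ there is a constant $C$ such that
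\begin{equation}\label{upper}
\TV(\mathbb P_t,\mathbb Q_t)\le Ce^{Ct}N^{-\gamma}
\end{equation}
at every time $t$ for which $\int|\varphi(x,t)|^{-\alpha}dx\le A$.}

\medskip\noindent\emph{Proof.} We write $\lesssim$ for an inequality up to a factor $BK^p$, with $p$ depending only on $d$. It suffices to show that the distance is $\lesssim h^{\alpha/2}$, since $K^p$ is absorbed by taking $\epsilon$ small. After two preliminary estimates, we compare both laws with an ideal quadrature measurement.

Let $\chi_c=1_c\chi/\|1_c\chi\|$, let $m_c$ be the mean of $|\chi|^2$ on $c$, and put $\lambda_c=\|1_c\beta\|^2=Nh^dm_c$. By Jensen's inequality, the mean of $|\varphi|^2$ on a cell, raised to the power $-\alpha/2$, is at most the mean of $|\varphi|^{-\alpha}$ there. In particular $\|1_c\varphi\|^2\ge A^{-2/\alpha}J^{-1-2/\alpha}\ge A^{-2/\alpha}/N$. As $\|\chi-\varphi\|\le B/N$, we may assume $\|1_c\chi\|\ge\|1_c\varphi\|/2$ for all $c$. Otherwise $B\ge\sqrt N/C$ and Eq.~\eqref{upper} is trivial. Thus $\sum_cm_c^{-\alpha/2}\le4AJ$, and
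\begin{equation}\label{kappa}
\kappa^2:=\sum_c\frac1{\lambda_c}\le\frac JN(4AJ)^{2/\alpha}\le Ch^\alpha,\qquad N^{-1/2}\le Ch^d\kappa .
\end{equation}
The last bound is the Cauchy--Schwarz inequality, with $\sum_c\lambda_c\le CN$.

Let $\Pi$ project onto the span of the orthonormal functions $\chi_c$. Then
\begin{equation}\label{approx}
\|(1-\Pi)g\|\le Bh^{\alpha/2}\|g\|_{C^1}.
\end{equation}
Indeed, on each cell $g$ is within $Ch\|\nabla g\|_\infty$ of a constant. The angle $\vartheta_c$ between $1_c$ and $\chi_c$ obeys $\sin^2\vartheta_c\le\min\{1,Bh^2/m_c\}\le Bh^\alpha m_c^{-\alpha/2}$. Hence $h^d\sum_c\sin^2\vartheta_c\le Bh^\alpha$, which gives Eq.~\eqref{approx}.

We first treat the exact law. Put $\xi'=W\E|\Pi z\rangle$. The distance between $|z\rangle$ and $|\Pi z\rangle$ is at most $\|(1-\Pi)z\|$. So the Lemma, Eq.~\eqref{approx} and Sobolev embedding give $\|\xi-\xi'\|\le Bh^{\alpha/2}$, and we may assume $\|\xi'\|\le2$. The vector $\hat D(\beta)\xi'$ occupies only the modes $\chi_c$, which have disjoint supports. Its Born measure is therefore obtained \emph{exactly} by measuring their occupations $n_c$ and placing the atoms independently with densities $|\chi_c|^2$.

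To compare occupations with quadratures, let $\mathcal I$ be the isometry into $L^2(\mathbb R,dq)$ that maps the number state $|n\rangle$ to the normalized indicator of $[\sqrt n,\sqrt{n+1})$. Measuring $n$ then amounts to measuring $\lfloor q^2\rfloor$. The wave function of a one-mode coherent state $|z\rangle$ in the quadrature $y=(\hat a+\hat a^\dagger)/2$ is
\[
g_z(y)=(2/\pi)^{1/4}\exp\big[-(y-\re z)^2+2iy\im z-i\re z\im z\big].
\]
We claim that, with $z_c=\langle\chi_c,z\rangle$,
\begin{equation}\label{key}
\Big\|\mathcal I^{\otimes J}\hat D(\beta)|\Pi z\rangle-\prod_cg_{z_c}(q_c-\sqrt{\lambda_c})\Big\|\le C\kappa(1+\|z\|)^3 .
\end{equation}
This is trivial unless $\kappa(1+\|z\|)\le1/2$, in which case $|z_c|\le\sqrt{\lambda_c}/2$. The factor of $\hat D(\beta)|\Pi z\rangle$ belonging to a cell is $e^{-i\sqrt{\lambda_c}\im z_c}|\omega_c\rangle$, with $\omega_c=\sqrt{\lambda_c}+z_c$. We estimate moduli and phases separately.

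For a coherent state $|\omega\rangle$ with large $\mu=|\omega|^2$, let $p_\mu(q)$ be the squared modulus of $\mathcal I|\omega\rangle$. With $n=\lfloor q^2\rfloor$ and $y=q-\sqrt\mu$, Stirling's formula gives, for $|y|\le\mu^{1/6}$,
\[
\log p_\mu(q)=\tfrac12\log\frac2\pi-\Big(n\log\frac n\mu-n+\mu\Big)+O(1/n)=\log g_0(y)^2+O\Big(\frac{(1+|y|)^3}{\sqrt\mu}\Big).
\]
Outside this range both densities have mass $O(1/\mu)$, by Chernoff's bound. Hence $\|\sqrt{p_\mu}-g_0(\cdot-\sqrt\mu)\|\le C/\sqrt\mu$, and enlarging $C$ covers all $\mu$. Also $|\omega_c|=\sqrt{\lambda_c}+\re z_c+O(|z_c|^2/\sqrt{\lambda_c})$, and translating $g_0$ by $a$ changes it by at most $|a|$ in norm. The moduli in cell $c$ thus differ by at most $C(1+|z_c|^2)/\sqrt{\lambda_c}$. For products of nonnegative unit vectors, squared distances are subadditive. The moduli in Eq.~\eqref{key} therefore differ by at most $C\kappa(1+\|z\|^2)$.

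For the phases, put $y=q-\sqrt{\lambda_c}$, so that $n=\lambda_c+2\sqrt{\lambda_c}\,y+O(1+y^2)$. Expanding $\arg\omega_c=\im\log(1+z_c/\sqrt{\lambda_c})$ to second order gives
\[
n\arg\omega_c-\sqrt{\lambda_c}\im z_c=2y\im z_c-\re z_c\im z_c+O\Big(\frac{|z_c|(1+|y|+|z_c|)^2}{\sqrt{\lambda_c}}\Big).
\]
The first two terms are the phase of $g_{z_c}$. Weighted by $\prod_c|g_{z_c}|$, the sum of the remainders has norm at most $C\sum_c|z_c|(1+|z_c|)^2/\sqrt{\lambda_c}\le C\kappa(1+\|z\|)^3$. This proves Eq.~\eqref{key}.

Multiply Eq.~\eqref{key} by $W$ and average over $z$. The second term becomes the shifted quadrature wave function of $\xi'$. Its squared modulus is within $Bh^{\alpha/2}$ of the law of the same quadratures in $\xi$, which is a marginal of the Wigner function of $\xi$. The modes above the cutoff contribute independent vacuum noise with covariance $\frac14\re\langle\chi_c,(1-P)\chi_{c'}\rangle$. We conclude that $\mathbb P_t$ is within $Bh^{\alpha/2}$ of the following ideal shot. Draw
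\begin{equation}\label{ideal}
q_c=\sqrt{\lambda_c}+\re\langle\chi_c,u\rangle+\zeta^0_c,\qquad\zeta^0\sim\mathcal N\big(0,\tfrac14[I-G(\chi)]\big),
\end{equation}
and place $\lfloor q_c^2\rfloor$ atoms in each cell with density $|\chi_c|^2$.

We now treat the tW shot, using the same $\eta$ in Eqs.~\eqref{lin} and \eqref{tw}. The event $\|\eta\|^2>\nu$ has probability at most $(2/e)^\nu\le C/N$, and we discard it. Then $\|\psi\|\le C\sqrt N$ at all times. On this ball, the nonlinearity in Eq.~\eqref{tw} has first derivative bounded by $C$ and second derivative bounded by $C/\sqrt N$. Also $\|R\psi\|/N\le C\nu/\sqrt N$. For $\delta=\psi-\beta$, Gronwall's inequality gives $\|\delta\|\le B\sqrt\nu$ and then $\|\delta-u\|\le B\nu/\sqrt N$. Since $\delta$ lies below the cutoff, Eq.~\eqref{kappa} yields
\begin{equation}\label{path}
\|\delta\|_{C^1}\lesssim1,\qquad\|\delta-u\|\lesssim h^d\kappa,\qquad
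\sum_c\|\psi_c-\chi_c\|^2\le4\sum_c\frac{\|1_c\delta\|^2}{\lambda_c}\lesssim h^d\kappa^2 .
\end{equation}
Three replacements turn the tW shot into the ideal one.

First, replace the densities $|\psi_c|^2$ by $|\chi_c|^2$. For given counts this costs at most $(\sum_cn_cd_c^2)^{1/2}$, where $d_c$ is the norm of $|\psi_c|-|\chi_c|$. We have $d_c\le\|\psi_c-\chi_c\|$. Because $\Pi\beta=\beta$, we also have
\[
d_c^2\le2\big(1-|\langle\psi_c,\chi_c\rangle|^2\big)=2\|1_c(1-\Pi)\delta\|^2/\|1_c\psi\|^2 .
\]
The mean of $n_c$ for given $\psi$ is at most $\|1_c\psi\|^2+1/4$. The mean of $\sum_cn_cd_c^2$ is therefore at most $2\|(1-\Pi)\delta\|^2+\frac14\sum_c\|\psi_c-\chi_c\|^2$. By Eqs.~\eqref{kappa}, \eqref{approx} and \eqref{path}, the cost is $\lesssim h^{\alpha/2}$.

Second, for given $\eta$, replace $\|1_c\psi\|$ by $\sqrt{\lambda_c}+\re\langle\chi_c,u\rangle$ and $G(\psi)$ by $G(\chi)$ in Eq.~\eqref{readout}. The elementary bound
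\[
0\le\|1_c\psi\|-\sqrt{\lambda_c}-\re\langle\chi_c,\delta\rangle\le\|1_c\delta\|^2/(2\sqrt{\lambda_c})
\]
and Eq.~\eqref{path} show that the mean vector moves by $\lesssim h^d\kappa$. A function $g$ supported in one cell satisfies $\|Pg\|^2\le\nu\|g\|_{L^1}^2\le\nu h^d\|g\|^2$. Hence
\[
\|G(\psi)-G(\chi)\|_F\le2\Big(\sum_c\|P(\psi_c-\chi_c)\|^2\Big)^{1/2}\lesssim h^d\kappa .
\]
Both covariances are at least $hI/4$. By Eq.~\eqref{gauss} and the bound for a shifted mean, this replacement costs $\lesssim h^d\kappa(h^{-1}+h^{-1/2})\lesssim h^{\alpha/2}$.

Third, average over $\eta$. The vector being squared and rounded is now Gaussian, and differs from that in Eq.~\eqref{ideal} only by an added covariance $hG(\chi)/4$. The covariance in Eq.~\eqref{ideal} is at least $I/B$. Indeed, for $g=\sum_cp_c\chi_c$ with real $p_c$, the variance of $p\cdot q$ is $\frac14(\|\mathcal L^TPg\|^2+\|(1-P)g\|^2)\ge|p|^2/B$. Since $\|G(\chi)\|_F\le\sqrt\nu$, Eq.~\eqref{gauss} shows that removing the added covariance costs $\lesssim h\le h^{\alpha/2}$. \hfill$\square$
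\medskip

For a density without zeros, any $\gamma<1/(2d+2)$ is allowed. Simple vortices are covered by taking $\alpha<2$, and fringes of full contrast with simple nodes by taking $\alpha<1$. While the condition on $\varphi$ holds, the error vanishes for times up to a small multiple of $\log N$, even in an unstable gas. Binning cannot increase total variation, so Eq.~\eqref{upper} holds for arbitrarily small pixels, including those that are almost always empty. The requirement of large occupation per detection volume in Ref.~\cite{DB} is thus removed. A shot needs only $\nu\le CN$ field amplitudes and a covariance matrix of size $J\le N$, in contrast with the superpolynomial size of the MCTDHB expansion found above.

Some condition on the zeros is necessary, as in the classical problem \cite{RSH}. Suppose $\varphi_0$ vanishes on an open set, and let $g$ be smooth, normalized and supported there. At $t=0$, the probability of finding an atom in this set is $0$ for $\varphi_0$ and $1-1/e$ for $\varphi_0+N^{-1/2}g$. The likelihood ratio of the two Wigner distributions has second moment at most $e^4$. Any readout with error at most $\theta$ for both states must then satisfy $1-1/e-\theta\le e^2\sqrt\theta$, by the Cauchy--Schwarz inequality. This forces $\theta>0.007$ for every $N$.

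Because the readout does not depend on the state, Theorem 2 extends by convexity to any mixture of coherent states that meet its assumptions uniformly. This includes such mixtures of independent condensates with a random relative phase, where each trajectory selects its own fringe pattern.

The theorem also reaches pure states that are not Gaussian, which by Hudson's theorem \cite{Hudson} have negative Wigner values. Take $\|\varphi_0\|=1$. Conditioned on finding $n$ atoms, $\mathbb P_t$ is the exact law $\mathbb P_t^{(n)}$ of the $n$-boson state $e^{-it\hat H}\varphi_0^{\otimes n}$. The triangle inequality gives
\begin{equation}
\sum_n\frac{e^{-N}N^n}{n!}\TV\big(\mathbb P_t^{(n)},\mathbb Q_t(\,\cdot\,|\,n)\big)\le2\TV(\mathbb P_t,\mathbb Q_t).
\end{equation}
Postselected tW shots therefore reproduce these states for all $n$ outside a set of vanishing Poisson weight.

Fragmented pure states are covered as well. Consider a finite superposition of coherent states with fixed amplitudes, whose branches satisfy the hypothesis of Theorem 2 and have pairwise different Hartree densities at a fixed time $t$. By Eq.~\eqref{rep}, the integral of $|\Psi^{(j)}_t||\Psi^{(l)}_t|$ over all shots, for two different branches, is at most
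\[
BN^{-1/2}+B\,\E\exp\Big(-\tfrac12\big\||\beta^{(j)}+z|-|\beta^{(l)}+z'|\big\|^2\Big).
\]
This is $O(N^{-1/2})$, because $|\beta^{(j)}|-|\beta^{(l)}|$ has norm of order $\sqrt N$ while $z$ and $z'$ have bounded moments. The interference terms are thus negligible. Choosing a branch with probability proportional to its squared amplitude, and reading out one trajectory, gives shots with error $O(N^{-\gamma})$.

In summary, for smooth interactions in the mean-field scaling, a fixed number of orbitals leaves a nonzero error in the shots of a generic uniform gas, however the orbitals are optimized. A tW trajectory with the readout \eqref{readout} generates all atomic positions with vanishing error, and Wigner negativity of the state does not in itself prevent this. Both results are asymptotic and do not decide the accuracy of the particular simulations in Ref.~\cite{SK}. The lower bound can be numerically small when $w_k$ decays quickly, and we do not claim that the exponent $\gamma$ is optimal. Contact interactions, and times at which amplified vacuum noise becomes macroscopic, remain open.

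\end{document}
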